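# Eventually homological isomorphisms without adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that an essentially surjective eventually homological isomorphism with a left and a right adjoint preserves singularity categories, stable categories of Gorenstein projective modules, Gorenstein defect categories and the Auslander–Reiten condition. We remove the adjoints, and with them all exactness. The Auslander–Reiten condition is preserved by any surjection between isomorphism classes of modules that preserves the dimensions of high Ext groups. The three triangle equivalences exist for any functor, exact or not, that is surjective up to summands and whose Ext isomorphisms are natural and respect Yoneda products. An example shows that dimensions alone do not suffice for the equivalences.

## 1. Introduction

Algebras are finite dimensional over a field $k$, and modules are finitely generated left modules. Functors and isomorphisms between Ext spaces are $k$-linear. Put
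$${}^\perp A=\{X\mid \operatorname{Ext}^{>0}_A(X,A)=0\},\qquad D_{sg}(A)=D^b(\operatorname{mod}A)/K^b(\operatorname{proj}A).$$
The stable category $\underline{\operatorname{Gproj}}A$ of Gorenstein projective modules embeds in $D_{sg}(A)$. The Verdier quotient is the Gorenstein defect category $D_{def}(A)$ [Bu, BJO]. We consider three conditions on $A$.

- **ARC** (Auslander–Reiten): every $X\in{}^\perp A$ with $\operatorname{Ext}^{>0}_A(X,X)=0$ is projective.
- **GPC**: the same holds for every Gorenstein projective $X$.
- **GSC** (Gorenstein symmetry): $\operatorname{id}{}_AA<\infty$ if and only if $\operatorname{id}A_A<\infty$.

A counterexample to ARC and GPC is given in the recent preprint [O].

Following Psaroudakis, Skartsæterhagen and Solberg [PSS], a functor $F:\operatorname{mod}A\to\operatorname{mod}B$ is an *eventually homological isomorphism* (EHI) if for some $t\ge0$ there are isomorphisms
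$$\theta:\operatorname{Ext}^j_A(X,Y)\xrightarrow{\ \sim\ }\operatorname{Ext}^j_B(FX,FY)\qquad\text{for all }X,Y\text{ and all }j>t.$$

### Previous results

Essentially surjective EHIs preserve Gorensteinness [PSS, Theorem 4.3] and GSC [Q, Theorem 3.3]. Qin asked whether EHIs preserve Gorenstein defect categories and the related conjectures, and proved the following.

> **[Q, Theorem I].** Let $F$ be an essentially surjective EHI *with a left and a right adjoint*. Then $F$ induces triangle equivalences on $D_{sg}$, $\underline{\operatorname{Gproj}}$ and $D_{def}$. Each of ARC, GPC and GSC holds for $A$ if and only if it holds for $B$.

Having both adjoints is equivalent to being exact. Chen, Hu, Qin and Wang [CHQW] transfer ARC along singular equivalences that belong to suitable sequences of adjoint functors.

The most recent general treatment I know is by Han, Qin and Wang [HQW]. They strengthen the definition of an EHI: the functor is exact (or a triangle functor between derived categories), and $\theta$ is induced by it. They show that essentially surjective EHIs given by derived tensor products induce singular equivalences, and they transfer ARC and other properties along singular equivalences of adjoint type.

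All these equivalences, and all these transfers of ARC, rely on exactness.

### New results

The first theorem needs no functor.

**Theorem A.** *Let $\Phi$ be a surjective map from the isomorphism classes of $A$-modules to those of $B$-modules. Suppose that, for some $t\geq 0$,*
$$\dim\operatorname{Ext}^j_A(X,Y)=\dim\operatorname{Ext}^j_B(\Phi X,\Phi Y)\qquad\text{for all }X,Y\text{ and all }j>t.$$
*Then each of the following holds for $A$ if and only if it holds for $B$:*

1. *ARC;*
2. *GPC;*
3. *all Gorenstein projective modules are projective;*
4. *there are only finitely many indecomposable Gorenstein projective modules;*
5. *${}^\perp A=\operatorname{Gproj}A$;*
6. *the algebra is syzygy-finite.*

Call an EHI **natural** if $\theta$ can be chosen natural in $X$ and $Y$. Call it **multiplicative** if, in addition, $\theta(\beta\alpha)=\theta(\beta)\theta(\alpha)$ for composable classes of degrees $>t$. Neither condition implies exactness (Example 8.1). Call $F$ **cofinal** if every $B$-module is a direct summand of some $FX$. Let $q$ be the canonical functor from a module category to its singularity category.

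**Theorem B.** *Let $F:\operatorname{mod}A\to\operatorname{mod}B$ be a cofinal natural EHI.*

1. *There is a faithful, essentially surjective triangle functor $\widetilde F:D_{sg}(A)\to D_{sg}(B)$ with $\widetilde Fq\cong qF$. It restricts to a triangle equivalence $\underline{\operatorname{Gproj}}A\simeq\underline{\operatorname{Gproj}}B$.*
2. *Each of ARC, GPC and GSC holds for $A$ if and only if it holds for $B$.*
3. *There are $k$-linear equivalences $D_{sg}(A)\simeq D_{sg}(B)$ and $D_{def}(A)\simeq D_{def}(B)$.*
4. *If $F$ is multiplicative, or if $D_{sg}(A)$ is Hom-finite, then $\widetilde F$ is a triangle equivalence and induces a triangle equivalence $D_{def}(A)\simeq D_{def}(B)$.*

**Theorem C.** *Let $F$ be an exact cofinal EHI with bound $t$, with no condition on $\theta$. Then the maps on $\operatorname{Ext}^j$ induced by $F$ are bijective for $j>2t$. In particular, $F$ is multiplicative.*

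Thus Theorem B contains [Q, Theorem I]. Theorem C also shows that, for cofinal exact functors, the original definition implies the stronger one of [HQW].

Some condition on $\theta$ is necessary in Theorem B. Example 8.2 gives an essentially surjective EHI between algebras that are not singularly equivalent. In particular, Theorem A applies to pairs of algebras that no theorem about singular equivalences can reach.

I do not know whether the extra hypothesis in B(4) can be dropped. Functors given by complexes of bimodules, and Hochschild invariants, are treated in [HQW] and not here.

## 2. Standard facts

We write $X\approx Y$ for isomorphism in the stable category $\underline{\operatorname{mod}}A$. A *stable summand* is a summand in that category. A morphism $\alpha:X\to Y[d]$ has degree $d$, and $\beta\alpha$ means $\beta[d]\circ\alpha$. This is also our Yoneda product. Put $\operatorname{Hom}^d_{sg}(X,Y)=\operatorname{Hom}_{D_{sg}}(X,Y[d])$.

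For each module $Z$ fix a projective cover
$$\eta_Z:\quad 0\to\Omega Z\xrightarrow{\iota_Z}P_Z\xrightarrow{\pi_Z}Z\to0,$$
with class $\xi_Z\in\operatorname{Ext}^1(Z,\Omega Z)$. Put $\xi^m_Z=\xi_{\Omega^{m-1}Z}\cdots\xi_Z$.

**(S1)** For $m\ge1$, every class in $\operatorname{Ext}^m(X,Y)$ equals $g\xi^m_X$ for some $g:\Omega^mX\to Y$. If $g\xi_X^m=0$, then $g$ factors through a projective. For $f:X\to Y$ we have $\xi^m_Yf=(\Omega^mf)\xi^m_X$.

The next two facts express that $D_{sg}(A)$ is the stabilization of $\underline{\operatorname{mod}}A$ [KV; Be, §3].

**(S2)** Each $\xi_Z$ is invertible in $D_{sg}(A)$. Each object is, for every large $m$, isomorphic to $X[m]$ for some module $X$. Moreover,
$$\operatorname{Hom}^d_{sg}(X,Y)=\varinjlim_l\underline{\operatorname{Hom}}(\Omega^{l+d}X,\Omega^lY),$$
where $g$ represents $(\xi^l_Y)^{-1}g\,\xi^{l+d}_X$. We use three consequences.

- Each morphism is, for every large $m$, isomorphic to $(qf)[m]$ for some module map $f$.
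- Each endomorphism is algebraic over $k$.
- Given $x\in\operatorname{Hom}^d_{sg}(X,Y)$, for all large $l$ and all $\beta\in\operatorname{Ext}^l(Y,Y')$ the product $\beta x$ comes from $\operatorname{Ext}^{l+d}(X,Y')$. To see this, write $\beta=g'\xi^l_Y$.

**(S3)** Let $H$ be a functor from $\operatorname{mod}A$ to a triangulated category, killing projectives. Let $\sigma_Z:HZ\to H\Omega Z[1]$ be a natural isomorphism. Suppose that
$$HX\xrightarrow{Hf}HY\xrightarrow{Hg}HZ\xrightarrow{(Hh)\sigma_Z}HX[1]$$
is distinguished for every exact sequence $0\to X\xrightarrow fY\xrightarrow gZ\to0$ with class $h\xi_Z$. Then $H$ extends to a triangle functor on $D_{sg}(A)$ sending $\xi_Z$ to $\sigma_Z$.

**(S4)** For $X\in{}^\perp A$, any module $Y$ and $j\ge1$, the canonical maps
$$\underline{\operatorname{Hom}}(X,Y)\to\operatorname{Hom}^0_{sg}(X,Y),\qquad \operatorname{Ext}^j(X,Y)\to\operatorname{Hom}^j_{sg}(X,Y)$$
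are bijective. This follows from (S2) by dimension shifting. In particular, $\operatorname{Ext}^{>0}(X,Y)=0$ if $\operatorname{pd}Y<\infty$, and $X$ is projective if $\operatorname{pd}X<\infty$.

**(S5)** A module $M$ is Gorenstein projective if and only if, for all large $m$, it is a stable summand of $\Omega^mN_m$ for some $N_m\in{}^\perp A$. In that case one can take $M\approx\Omega^mN_m$. A module in ${}^\perp A$ with a Gorenstein projective syzygy is Gorenstein projective.

These statements follow from [AB]. For the "if" part, dualizing a projective resolution of $N_m$ gives $\operatorname{Ext}^i(\operatorname{Tr}\Omega^mN_m,A)=0$ for $1\le i\le m$. Hence $M\in{}^\perp A$ and $\operatorname{Tr}M\in{}^\perp(A^{op})$, which characterizes Gorenstein projectives.

## 3. Proof of Theorem A

We use a theorem of Auslander [A, Bo]: *if $\dim\operatorname{Hom}(M,W)=\dim\operatorname{Hom}(N,W)$ for all modules $W$, then $M\cong N$.*

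**Lemma 3.1.** *If $\dim\operatorname{Ext}^1(M,W)=\dim\operatorname{Ext}^1(N,W)$ for all $W$, then $M\oplus\Omega M\approx N\oplus\Omega N$.*

*Proof.* The sequence $\eta_M$ gives
$$\dim\operatorname{Ext}^1(M,W)=\dim\operatorname{Hom}(M\oplus\Omega M,W)-\dim\operatorname{Hom}(P_M,W).\tag{3.1}$$
By Auslander's theorem, $M\oplus\Omega M\oplus P_N\cong N\oplus\Omega N\oplus P_M$. ∎

Write $X\sim Y$ if $\Phi X\cong Y$. We use only two properties of this relation. Every module over either algebra has a partner, and partners have the same Ext dimensions in degrees $>t$. Both properties are symmetric in $A$ and $B$, so each statement below also holds with the algebras exchanged. Put $Y^\flat=\Omega^tY$.

**Lemma 3.2.** *Let $X\sim Y$.*

(a) *$\operatorname{pd}X\le t$ if and only if $\operatorname{pd}Y\le t$.*

(b) *If $X\in{}^\perp A$, then $Y^\flat\in{}^\perp B$.*

(c) *If $X_1\sim Y_1$ and $X_1\approx\Omega^mX$, then $Y_1^\flat\oplus\Omega Y_1^\flat\approx\Omega^m(Y^\flat\oplus\Omega Y^\flat)$.*

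(d) *If $X$ is Gorenstein projective, so is $Y^\flat$.*

(e) *If $X\in{}^\perp A$ and $\operatorname{Ext}^{>0}(X,X)=0$, then $\operatorname{Ext}^{>0}(Y^\flat,Y^\flat)=0$.*

*Proof.* (a) Both conditions say that $\operatorname{Ext}^{t+1}$ into every module vanishes.

(b) This is the argument of [Q, Lemma 3.5]. Choose $W\sim B$. By (a), $\operatorname{pd}W\le t$, so $\operatorname{Ext}^{>0}(X,W)=0$. Hence $\operatorname{Ext}^{>t}(Y,B)=0$.

(c) For $W\sim V$, both $\operatorname{Ext}^1(Y_1^\flat,V)$ and $\operatorname{Ext}^1(\Omega^mY^\flat,V)$ have the dimension of $\operatorname{Ext}^{t+m+1}(X,W)$. Apply Lemma 3.1.

(d) Write $X\approx\Omega^mX_m$ with $X_m\in{}^\perp A$, and choose $Y_m$ with $X_m\sim Y_m$. By (c), $Y^\flat$ is a stable summand of $\Omega^m(Y_m^\flat\oplus\Omega Y_m^\flat)$. Apply (b) and (S5).

(e) Choose $Y_1$ with $\Omega^tX\sim Y_1$. For $j>t$, (S4) gives
$$\operatorname{Ext}^j(X,\Omega^tX)\cong\operatorname{Hom}^{j-t}_{sg}(X,X)=0.$$
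By (b) and (S4), it follows that
$$\operatorname{Hom}^j_{sg}(Y^\flat,Y_1^\flat)\cong\operatorname{Ext}^{j-t}(Y^\flat,Y_1)\cong\operatorname{Ext}^j(Y,Y_1)=0\qquad(j>t).$$
So $\operatorname{Hom}^j_{sg}(Y^\flat,Y_1^\flat\oplus\Omega Y_1^\flat)=0$ for $j>t+1$. By (c), the second argument has the summand $\Omega^{t+1}Y^\flat\cong Y^\flat[-t-1]$ in $D_{sg}(B)$. Thus $\operatorname{Hom}^i_{sg}(Y^\flat,Y^\flat)=0$ for every $i>0$. Now apply (S4). ∎

*Proof of Theorem A.* By symmetry it suffices to pass each property from $B$ to $A$.

If $X\in{}^\perp A$ is not projective, then $\operatorname{pd}X=\infty$, so $Y^\flat$ is not projective for $X\sim Y$. Hence (1), (2) and (3) follow from parts (b), (d) and (e) of Lemma 3.2.

For (5), let $X\in{}^\perp A$ and $X\sim Y$. Then $Y^\flat\in{}^\perp B=\operatorname{Gproj}B$. Choose $X_1\sim Y^\flat$. By (d) and (c) with the algebras exchanged, $\Omega^tX_1$ is Gorenstein projective, and $\Omega^{2t}X$ is a stable summand of $\Omega^tX_1\oplus\Omega^{t+1}X_1$. By (S5), $X$ is Gorenstein projective.

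For (4) and (6), fix $B$-modules $G_1,\dots,G_r$ and choose $X_i\sim G_i$. Suppose that $X\sim Y$ and $\Omega^sY\approx\bigoplus G_i^{a_i}$. Then $\Omega^{s+t}X$ and $\bigoplus(\Omega^tX_i)^{a_i}$ satisfy the hypothesis of Lemma 3.1. Therefore
$$\Omega^{s+t}X\in\operatorname{add}\Big(A\oplus\bigoplus_i(\Omega^tX_i\oplus\Omega^{t+1}X_i)\Big).$$
This proves (6). For (4), take $s=t$ and let the $G_i$ be the indecomposable Gorenstein projectives. Then use (d) and the fact that $\Omega^{2t}$ is an autoequivalence of $\underline{\operatorname{Gproj}}A$. ∎

## 4. Syzygies and a linear equivalence

In Sections 4–6, $F$ is a cofinal natural EHI with a fixed natural $\theta$, chosen multiplicative if $F$ is multiplicative. Put $n=t+1$ and $H=qF$.

For $P$ projective, $\operatorname{Ext}^{n}(FP,FY)=0$ for all $Y$. By cofinality, $\operatorname{pd}FP\le t$. Thus $H$ kills projectives, and $\Omega^tF$ induces a functor between the stable categories.

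For $m>t$ put
$$w^m_X=\theta(\xi^m_X)\in\operatorname{Ext}^m_B(FX,F\Omega^mX).$$
Naturality of $\theta$ gives
$$\theta(g\xi^m_X)=(Fg)w^m_X,\qquad w^m_Y(Ff)=(F\Omega^mf)w^m_X.\tag{4.1}$$
In particular, *every class in $\operatorname{Ext}^m_B(FX,FY)$ has the form $(Fg)w_X^m$.*

**Lemma 4.1.** *Let $m>t$, and write $w^m_X=u\,\xi^m_{FX}$ with $u:\Omega^mFX\to F\Omega^mX$. Then $\Omega^tu$ is a stable isomorphism. Consequently $w^m_X$ is invertible in $D_{sg}(B)$, and right multiplication by $w^m_X$ is a bijection*
$$\operatorname{Ext}^j(F\Omega^mX,V)\to\operatorname{Ext}^{j+m}(FX,V)$$
*for every $B$-module $V$ and all $j>t$.*

*Proof.* Choose a split monomorphism $s:\Omega^mFX\to FW$. For some $g$ we have $s\xi^m_{FX}=(Fg)w^m_X=(Fg)u\xi^m_{FX}$. By (S1), $s=(Fg)u$ stably. So $u$ is a split monomorphism in the Krull–Schmidt category $\underline{\operatorname{mod}}B$. Let $C$ be a complement.

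For every $Y$, both $\operatorname{Ext}^n(F\Omega^mX,FY)$ and $\operatorname{Ext}^n(\Omega^mFX,FY)$ have the dimension of $\operatorname{Ext}^{n+m}(X,Y)$. Hence $\operatorname{Ext}^n(C,FY)=0$. By cofinality, $\operatorname{pd}C\le t$, so $\Omega^tC\approx0$. ∎

**Lemma 4.2.** *For each $B$-module $V$ there is an $A$-module $U$ with $\Omega^tFU\approx\Omega^{n+t}V$. In particular, $V\cong HU[n]$ in $D_{sg}(B)$. If $V\in{}^\perp B$, then $\Omega^tU\in{}^\perp A$.*

*Proof.* Let $V$ be the image of an idempotent $\epsilon\in\operatorname{End}(FX)$. Write $w^n_X\epsilon=(Fg)w^n_X$ with $g\in\operatorname{End}(\Omega^nX)$. By (S1), $u\,\Omega^n\epsilon=(Fg)u$ stably. By Lemma 4.1, $\Omega^tFg$ is therefore a stable idempotent with image $\Omega^{n+t}V$.

Fitting's lemma gives $\Omega^nX=U\oplus U'$, with $g$ invertible on $U$ and nilpotent on $U'$. The image of the idempotent $\Omega^tFg$ is then $\Omega^tFU$.

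If $V\in{}^\perp B$ and $j>t$, then
$$\operatorname{Ext}^j(U,A)\cong\operatorname{Ext}^j(FU,FA)\cong\operatorname{Ext}^{j+n}(V,FA)=0,$$
because $\operatorname{pd}FA<\infty$. ∎

**Lemma 4.3.** *If $f:X\to Y$ is a module map and $Hf=0$, then $qf=0$.*

*Proof.* By (S2), $\Omega^mFf$ is stably zero for some $m\ge t$. So $\operatorname{Ext}^{m+1}(Ff,-)=0$, and $\theta(\xi_Y^{m+1}f)=w_Y^{m+1}(Ff)=0$. Hence $\xi^{m+1}_Yf=0$, and $qf=0$. ∎

**Proposition 4.4.** *There is a $k$-linear equivalence $\Theta:D_{sg}(A)\to D_{sg}(B)$ that extends $H$ and commutes with $[n]$.*

*Proof.* Put $W^r_X=w^n_{\Omega^{(r-1)n}X}\cdots w^n_{\Omega^nX}\,w^n_X$. By (S2), it suffices to define $\Theta$ on the objects $X[dn]$ with $d\in\mathbb Z$. Set
$$\Theta(X[dn])=HX[dn],\qquad\Theta\big((\xi^{rn}_Y)^{-1}g\,\xi^{sn}_X\big)=(W^r_Y)^{-1}(Hg)W^s_X.$$
By (4.1), the right side is unchanged when $(g,r,s)$ is replaced by $(\Omega^ng,r+1,s+1)$. So $\Theta$ is a well-defined functor. It is faithful by Lemma 4.3 and essentially surjective by Lemma 4.2.

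Let $x\in\operatorname{Hom}^{dn}_{sg}(FX,FY)$. For large $r$, (S2) shows that $W^r_Yx$ comes from a class in $\operatorname{Ext}^{sn}(FX,F\Omega^{rn}Y)$, where $s=r+d$. Apply the bijection in Lemma 4.1 $s-1$ times, and then (4.1). This writes the class as $(Fg)W^s_X$. Hence $\Theta$ is full. ∎

## 5. Constructing the triangle functor

Naturality of $\theta$ says nothing about connecting homomorphisms, and $F$ need not send short exact sequences to perfect complexes. So the triangulated structure has to be constructed.

We measure the failure of exactness by a natural endomorphism $a$ of $H$. Where $a$ is invertible, we use it to correct the connecting maps. Where it is nilpotent, we show that the relevant maps split. The argument is in the spirit of Heller's comparison of triangulations [He].

By (4.1) and Lemma 4.1,
$$v_Z=(w^n_{\Omega Z})^{-1}w^{n+1}_Z:\ HZ\to H\Omega Z[1]$$
is a natural isomorphism.

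For an exact sequence $\eta:0\to X\xrightarrow fY\xrightarrow gZ\to0$, form the mapping cone triangle
$$FX\xrightarrow{Ff}FY\xrightarrow{i}C\xrightarrow{p}FX[1]$$
in $D^b(\operatorname{mod}B)$. Since $(Fg)(Ff)=0$, the map $Fg$ defines a chain map $\varphi:C\to FZ$ with $\varphi i=Fg$. These data are functorial in $\eta$.

For $\eta=\eta_Z$, denote them by $C_Z,p_Z,\varphi_Z$. Since $HP_Z=0$, the map $p_Z$ is invertible in $D_{sg}(B)$. Define the natural endomorphism
$$a_Z=\varphi_Z\,p_Z^{-1}\,v_Z\in\operatorname{End}(HZ).$$

By (S2), $k[a_Z]$ is finite dimensional. It therefore contains a unique idempotent $e_Z$ such that $a_Ze_Z$ is nilpotent and $a_Z+e_Z$ is invertible. For two modules $Z,Z'$, a single polynomial expresses both $e_Z$ in $a_Z$ and $e_{Z'}$ in $a_{Z'}$: apply the construction to the pair $(a_Z,a_{Z'})$. Hence $e$ is natural, and so is the isomorphism
$$\sigma_Z=v_Z(a_Z+e_Z)^{-1}.\tag{5.1}$$

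**Proposition 5.1.** *The pair $(H,\sigma)$ satisfies the hypothesis of (S3).*

*Proof.* Take $\eta$ as above. Choose a morphism of exact sequences $\eta_Z\to\eta$ that is the identity on $Z$, and let $h:\Omega Z\to X$ be its first component. Put $G=Hg$ and $d=(Hh)v_Z$.

Call a sequence *exact* if every covariant and every contravariant representable functor makes it exact. The sequence
$$\Omega Y\xrightarrow{\Omega g}\Omega Z\xrightarrow hX\xrightarrow fY\xrightarrow gZ$$
is exact in $D_{sg}(A)$. Applying the equivalence $\Theta$ and the natural isomorphism $v$, we obtain an exact sequence
$$HX\xrightarrow{Hf}HY\xrightarrow{G}HZ\xrightarrow{d}HX[1]\xrightarrow{Hf[1]}HY[1].\tag{5.2}$$

*Step 1. There is a morphism $r:HZ\to C$ with*
$$pr=d,\qquad\varphi r=a_Z,\qquad rG=ia_Y.$$

Let $c:C_Z\to C$ be induced by $\eta_Z\to\eta$, and put $r=cp_Z^{-1}v_Z$. The first two identities follow from functoriality of $p$ and $\varphi$.

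For the third, lift $g$ to a morphism $\eta_Y\to\eta_Z$, inducing $c':C_Y\to C_Z$. Then $rG=cc'p_Y^{-1}v_Y$. The composite $\eta_Y\to\eta_Z\to\eta$ and the morphism $(0,\pi_Y,g):\eta_Y\to\eta$ have the same third component. So they differ by $(\kappa\iota_Y,f\kappa,0)$ for some $\kappa:P_Y\to X$. Then $F\kappa$ is a homotopy between the induced chain maps $cc'$ and $i\varphi_Y$. Hence $rG=i\varphi_Yp_Y^{-1}v_Y=ia_Y$.

*Step 2. There is a morphism $y:HZ\to HY$ with $e_ZG=GyG$.*

By exactness of (5.2), there are $\psi:HZ\to C$ and $s:C\to HZ$ with
$$\psi G=i,\qquad ds=p.$$
Put $z=s\psi$. Since $dzG=pi=0$, we have $zG\in G\operatorname{End}(HY)$. Since $p(rs-1)=0$, we have $rs=1+ix$ for some $x:C\to HY$. Therefore
$$a_ZzG=\varphi rs\,i=\varphi i+\varphi ixi=G+G(x\psi)G.\tag{5.3}$$

Consider
$$R=\{b\in\operatorname{End}(HZ)\mid bG\in G\operatorname{End}(HY)\},\qquad I=\{b\in \operatorname{End}(HZ)\mid bG\in G\operatorname{Hom}(HZ,HY)\,G\}.$$
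Then $R$ is a subalgebra containing $a_Z$, $e_Z$ and $z$. The subspace $I$ is a two-sided ideal of $R$. Indeed, if $bG=Gy_0G$ and $b'G=Gb''$, then $b'bG=G(b''y_0)G$ and $bb'G=G(y_0b')G$.

By (5.3), $a_Zz\equiv1$ modulo $I$. Hence $a_Z^Nz^N\equiv1$ for all $N$. For large $N$ this gives $e_Z\equiv e_Za_Z^Nz^N=0$, so $e_Z\in I$.

*Step 3. The triangle is distinguished.*

We have $iyG=\psi GyG=\psi e_ZG=\psi Ge_Y=ie_Y$. With Step 1, this gives $(r+iy)G=i(a_Y+e_Y)$. Put
$$\rho=(r+iy)(a_Z+e_Z)^{-1}:HZ\to C.$$
Since $a+e$ is natural and $pi=0$,
$$\rho G=i,\qquad p\rho=d(a_Z+e_Z)^{-1}=(Hh)\sigma_Z.$$
Also, (5.2) remains exact when $d$ is replaced by $(Hh)\sigma_Z$, because $a+e$ is a natural automorphism. The five lemma and Yoneda's lemma now show that $\rho$ is invertible. So $(Hf,\ G,\ (Hh)\sigma_Z)$ is isomorphic to the distinguished triangle $(Hf,i,p)$. ∎

By (S3), we obtain a triangle functor
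$$\widetilde F:D_{sg}(A)\to D_{sg}(B),\qquad\widetilde Fq=H,\qquad\widetilde F(\xi_Z)=\sigma_Z.$$
It is faithful by Lemma 4.3 and (S2). It is essentially surjective by Lemma 4.2.

## 6. Proof of Theorem B

**Lemma 6.1.** *If $X\in{}^\perp A$, then $\Omega^tFX\in{}^\perp B$, and $\widetilde F$ is bijective on $\operatorname{Hom}_{D_{sg}(A)}(X,T)$ for every object $T$.*

*Proof.* Let $j>t$. We claim that $\operatorname{Ext}^j(FX,FY)\to\operatorname{Hom}^j_{sg}(FX,FY)$ is injective. If $(Fg)w^j_X$ maps to zero, then $Hg=0$ by Lemma 4.1, so $qg=0$ by Lemma 4.3. By (S4), $g\xi^j_X=0$. Thus $(Fg)w^j_X=\theta(g\xi^j_X)=0$, proving the claim.

Choose $Y$ such that $B$ is a summand of $FY$. The claim gives $\operatorname{Ext}^j(FX,B)=0$ for $j>t$, that is, $\Omega^tFX\in{}^\perp B$.

Applying (S4) to $X$ and to $\Omega^tFX$, we get
$$\operatorname{Hom}^j_{sg}(X,Y)\cong\operatorname{Ext}^j(X,Y)\cong\operatorname{Ext}^j(FX,FY)\cong\operatorname{Hom}^j_{sg}(FX,FY)\qquad(j>t).$$
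These spaces are finite dimensional, $\widetilde F$ is faithful, and every $T$ is isomorphic to some $Y[j]$ with $j>t$. ∎

### Proof of B(1)

Let $\mathcal G_A$ be the essential image of $\underline{\operatorname{Gproj}}A$ in $D_{sg}(A)$. By Lemma 6.1, $\widetilde F$ is fully faithful on $\mathcal G_A$.

Let $X$ be Gorenstein projective. For $m>t$, write $X\approx\Omega^mX_m$ with $X_m\in{}^\perp A$. Lemma 4.1 gives $\Omega^tFX\approx\Omega^m(\Omega^tFX_m)$. By Lemma 6.1 and (S5), $\Omega^tFX$ is Gorenstein projective. So $\widetilde F\mathcal G_A\subseteq\mathcal G_B$.

Conversely, let $V=V_0$ be a Gorenstein projective $B$-module, and write $V\approx\Omega^mV_m$ with $V_m\in{}^\perp B$. Lemma 4.2 provides $N_m\in{}^\perp A$ with $\widetilde FN_m\cong V_m[-n-t]$. Then $\widetilde F(\Omega^mN_m)\cong\widetilde FN_0$. By Lemma 6.1 and (S4), $N_0\approx\Omega^mN_m$ for all $m$. So $N_0$ is Gorenstein projective, and $V\cong\widetilde F(N_0[n+t])$. Hence $\widetilde F:\mathcal G_A\to\mathcal G_B$ is an equivalence. ∎

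### Proof of B(2)

By (S4), ARC says that no module $X\in{}^\perp A$ is nonzero in $D_{sg}(A)$ and has $\operatorname{Hom}^{>0}_{sg}(X,X)=0$. By Lemmas 6.1 and 4.2, $\widetilde F$ is an equivalence between the full subcategories formed by the shifts of modules in ${}^\perp A$ and in ${}^\perp B$. This transfers ARC. In the same way, B(1) transfers GPC.

If $\operatorname{id}{}_BB<\infty$, then $FA$ has finite injective dimension, since it has finite projective dimension. So $\operatorname{id}{}_AA<\infty$.

Conversely, suppose $\operatorname{id}{}_AA\le m$ with $m>t$. For every $X$, Lemmas 4.1 and 6.1 give $\Omega^{m+t}FX\approx\Omega^tF\Omega^mX\in{}^\perp B$. By cofinality, $\operatorname{id}{}_BB\le m+t$.

With $D=\operatorname{Hom}_k(-,k)$, the functor $DFD$ is a cofinal natural EHI between the opposite algebras. So the same equivalence holds on the right, and GSC transfers. ∎

### Proof of B(3)

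Proposition 4.4 gives the first equivalence. For the second, we first show that $\widetilde FT\in\mathcal G_B$ implies $T\in\mathcal G_A$. By B(1) there is an isomorphism $\widetilde FN\to\widetilde FT$ with $N$ Gorenstein projective. By Lemma 6.1 it lifts to a morphism $N\to T$. The faithful functor $\widetilde F$ kills the cone of this morphism, so $N\cong T$.

Every morphism of $D_{sg}(A)$ is isomorphic to some $(qf)[rn]$, and $\Theta$ and $\widetilde F$ agree on these. Hence a morphism has its cone in $\mathcal G_A$ if and only if its image under $\Theta$ has its cone in $\mathcal G_B$. The defect categories are the localizations at these classes of morphisms, so $\Theta$ induces an equivalence between them. ∎

### Proof of B(4)

By B(1), it suffices to prove that $\widetilde F$ is full.

Suppose first that $D_{sg}(A)$ is Hom-finite. By Proposition 4.4, $\operatorname{Hom}^0_{sg}(X,Y)$ and $\operatorname{Hom}^0_{sg}(FX,FY)$ have the same finite dimension for all modules $X,Y$. So faithfulness implies fullness.

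Now suppose that $\theta$ is multiplicative. Let $m>t$ and $Z=\Omega^mX$. Then
$$w^n_{\Omega Z}\,v_Z\,w^m_X=w^{n+1}_Zw^m_X=w^{n+m+1}_X=w^n_{\Omega Z}\,w^{m+1}_X.$$
Therefore, in $D_{sg}(B)$,
$$v_Zw^m_X=w^{m+1}_X.\tag{6.1}$$

*Claim: $a_Z=Hg$ for some $g\in\operatorname{End}_A(Z)$.*

Since $\iota_Z\xi^{m+1}_X=0$, we have $(F\iota_Z)w^{m+1}_X=0$ in $D^b(\operatorname{mod}B)$. So $w^{m+1}_X=p_Z\beta$ for some $\beta:FX\to C_Z[m]$ in $D^b(\operatorname{mod}B)$. The class $\varphi_Z\beta$ lies in $\operatorname{Ext}^m_B(FX,FZ)$, so it equals $(Fg)w^m_X$ for some $g\in\operatorname{End}_A(Z)$. By (6.1),
$$a_Zw^m_X=\varphi_Zp_Z^{-1}w^{m+1}_X=\varphi_Z\beta=(Hg)w^m_X.$$
Since $w^m_X$ is invertible, the claim follows.

Both $a_Z+e_Z$ and its inverse lie in $k[a_Z]$, and hence in $H(\operatorname{End}_AZ)$. By (5.1), $v_Z=\widetilde F(\xi_Z)(a_Z+e_Z)$. So $v_Z$ and $v_Z^{-1}$ are images under $\widetilde F$ of morphisms between $Z$ and $\Omega Z[1]$. It follows that, for $l>n$, the product
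$$E^l_X=v_{\Omega^{l-1}X}\cdots v_{\Omega^nX}$$
and its inverse are images of morphisms between $\Omega^nX$ and $\Omega^lX[l-n]$. By (6.1), $w^l_X=E^l_Xw^n_X$.

Let $x:H\Omega^nX\to H\Omega^nY$ be any morphism. Apply the last consequence in (S2) to $(w^n_Y)^{-1}x\,w^n_X$, and then use (4.1). For large $l$ we obtain $g:\Omega^lX\to\Omega^lY$ with
$$w^l_Y(w^n_Y)^{-1}x\,w^n_X=(Hg)w^l_X.$$
Thus $x=(E^l_Y)^{-1}(Hg)E^l_X$ is the image of a morphism $\Omega^nX\to\Omega^nY$ in $D_{sg}(A)$. Any two objects of $D_{sg}(A)$ are isomorphic to $\Omega^nX[s]$ and $\Omega^nY[s]$ for some $X,Y,s$. Hence $\widetilde F$ is full. ∎

## 7. Proof of Theorem C

As in Section 4, $\operatorname{pd}FP\le t$ for $P$ projective. This did not use naturality.

We first extend the equality of dimensions to complexes. Let $N\in D^b(\operatorname{mod}A)$ have cohomology in degrees $\ge-t$. Truncating a projective resolution gives a triangle
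$$P\to N\to N'[t]\to P[1],$$
where $N'$ is a module and $P$ is a bounded complex of projectives in degrees $>-t$. For $i\ge2t$ and every module $Y$, both $\operatorname{Hom}(P,Y[i])$ and $\operatorname{Hom}(FP,FY[i])$ vanish. Hence, for $j>2t$,
$$\dim\operatorname{Hom}(N,Y[j])=\dim\operatorname{Ext}^{j-t}(N',Y)=\dim\operatorname{Hom}(FN,FY[j]).\tag{7.1}$$

Since $F$ is exact, $F\cong\operatorname{Hom}_A(Q,-)$ for an $A$-$B$-bimodule $Q$ that is projective over $A$. On bounded above derived categories it has the left adjoint $L=Q\otimes^{\mathbf L}_B-$. For a module $X$ and $j>t$,
$$\operatorname{Hom}(LFX,DA[j])\cong\operatorname{Ext}^j_B(FX,F(DA))=0.$$
So $LFX$ has cohomology in degrees $[-t,0]$. Complete the counit to a triangle
$$K\to LFX\xrightarrow{\varepsilon}X\to K[1].$$
Then (7.1) applies to both $LFX$ and $K$.

By the triangle identity for the adjunction, $F\varepsilon$ is a split epimorphism. So $FLFX\cong FX\oplus FK$. On the other hand, for $j>2t$, (7.1) and adjunction give
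$$\dim\operatorname{Hom}(FLFX,FY[j])=\dim\operatorname{Hom}(LFX,Y[j])=\dim\operatorname{Hom}(FX,FY[j]).$$
Thus $\operatorname{Hom}(FK,FY[j])=0$. By (7.1), $\operatorname{Hom}(K,Y[j])=0$. Therefore
$$\varepsilon^*:\operatorname{Ext}^j_A(X,Y)\to\operatorname{Hom}(LFX,Y[j])\cong\operatorname{Ext}^j_B(FX,FY)$$
is surjective. This is the map induced by $F$. It is bijective because the dimensions agree. Maps induced by an exact functor are natural and respect Yoneda products, so $F$ is multiplicative. ∎

## 8. Examples and sharpness

**Example 8.1 (a multiplicative EHI that is not exact).** Let $A=B=k[x]/(x^2)$. Put $TX=\ker(x|_X)/xX$, with $x$ acting as zero, and define
$$FX=TX\oplus(A\otimes_kxX).$$
Then $FX\cong X$ for each $X$, and $TF\cong T$. For $j\ge1$ we have $\operatorname{Ext}^j(X,Y)\cong\operatorname{Hom}_k(TX,TY)$, naturally and compatibly with products. So $F$ is an essentially surjective multiplicative EHI.

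However, $F$ sends both maps in $0\to k\to A\to k\to0$ to zero. It therefore turns an acyclic complex into one that is not even perfect. So in general $\widetilde F$ cannot be obtained by applying $F$ to complexes term by term.

**Example 8.2 (an EHI without a singular equivalence).** Let $k=\mathbb C$ and, for $c\neq 0$,
$$\Lambda_c=\mathbb C\langle x,y\rangle/(x^2,\ y^2,\ xy+c\,yx).$$
These self-injective algebras and their syzygies are well known; see [S]. *There is an essentially surjective EHI $\operatorname{mod}\Lambda_2\to\operatorname{mod}\Lambda_3$. There is no triangle equivalence $D_{sg}(\Lambda_2)\simeq D_{sg}(\Lambda_3)$, even a non-linear one.*

*Proof.* The nonprojective indecomposable $\Lambda_c$-modules are the indecomposables over $\mathbb C[x,y]/(x,y)^2$. By Kronecker's classification they form two families.

- The modules $S_i=\Omega^i\mathbb C$, for $i\in\mathbb Z$. They do not depend on $c$.
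- The modules $M(\lambda,r)$, for $\lambda\in\mathbb P^1(\mathbb C)$ and $r\ge1$. Here $M(\lambda,r)$ is presented by the matrix $xI+yJ_r(\lambda)$, where $J_r(\lambda)$ is a Jordan block. For $\lambda=\infty$, use $yI+xJ_r(0)$.

The identity $(xI+c\,yJ)(xI+yJ)=0$, its analogue at $\infty$, and a dimension count give $\Omega M(\lambda,r)\cong M(c\lambda,r)$.

For modules $M,N$ in these families, $\dim\operatorname{Hom}(M,N)$ is the Hom dimension between the associated Kronecker representations plus $\dim(M/\operatorname{rad}M)\cdot\dim\operatorname{rad}N$. It is therefore unchanged by any permutation of the parameters $\lambda$.

Multiplication by $2$ and multiplication by $3$ each act on $\mathbb P^1(\mathbb C)$ with two fixed points and continuum many infinite orbits. Choose a bijection $\tau$ of $\mathbb P^1(\mathbb C)$ with $\tau(2\lambda)=3\tau(\lambda)$, and put
$$\Phi\Lambda_2=\Lambda_3,\qquad\Phi S_i=S_i,\qquad\Phi M(\lambda,r)=M(\tau(\lambda),r).$$
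This bijection commutes with $\Omega$. It preserves the dimensions of modules, of tops and of Hom spaces. By (3.1), it preserves all Ext dimensions. It is realized by the $\mathbb C$-linear functor
$$FX=\bigoplus_{M\text{ indecomposable}}\Phi M\otimes_{\mathbb C}\big(\operatorname{Hom}(M,X)/\operatorname{rad}(M,X)\big).$$

Now put $E(N)=\bigoplus_{j\ge0}\operatorname{Hom}^j_{sg}(N,N)$. Over $\Lambda_c$, the ring $E(S_i)$ is the Koszul dual $\mathbb C\langle a,b\rangle/(ba-c\,ab)$, which has dimension $j+1$ in degree $j$. The graded pieces of $E(M(\lambda,r))$ have bounded dimension. So a triangle equivalence would send $S_0$ to some $S_i$.

It would then give a graded ring isomorphism between the quantum planes with parameters $2$ and $3$. Automorphisms of $\mathbb C$ fix these parameters, so the isomorphism may be taken $\mathbb C$-linear. But $\{c,c^{-1}\}$ is an invariant of the graded algebra: if $\Gamma$ is the matrix of its quadratic relation, then $\Gamma^{-1}\Gamma^{\mathsf T}$ has eigenvalues $-c$ and $-c^{-1}$. This is a contradiction. ∎

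In the other direction, the hypothesis of Theorem A cannot be replaced by a singular equivalence.

**Proposition 8.3.** *Every algebra $\Lambda$ is singularly equivalent to an algebra $\Lambda'$ with ${}^\perp\Lambda'=\operatorname{proj}\Lambda'$. In particular, $\Lambda'$ satisfies ARC.*

*Proof.* Let $M=\Lambda/\operatorname{rad}\Lambda$, viewed as a right module, and put
$$\Lambda'=\begin{pmatrix}k&M\\0&\Lambda\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
The modules killed by $e$ are sums of the simple projective $S=\Lambda'(1-e)$, and $e\Lambda'=\Lambda$. By [C, Theorem 2.1], the functor $Z\mapsto eZ$ is a singular equivalence whenever the modules killed by $e$ have finite projective dimension and $\operatorname{pd}_{e\Lambda'e}e\Lambda'<\infty$. So it is one here.

Let $P_\bullet$ be a projective resolution of a $\Lambda'$-module $Z$, and put $\overline P_\bullet=P_\bullet/\Lambda'eP_\bullet$. Then $\operatorname{Hom}(P_\bullet,S)=D\overline P_\bullet$, and there is an exact sequence of complexes
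$$0\to M\otimes_\Lambda eP_\bullet\to(1-e)P_\bullet\to\overline P_\bullet\to0.$$
It gives $\operatorname{Ext}^2(Z,S)\cong D\operatorname{Tor}_1^\Lambda(M,eZ)$. If $Z\in{}^\perp\Lambda'$, then $eZ$ is therefore projective. So $Z$ is zero in $D_{sg}(\Lambda')$, and $Z$ is projective by (S4). ∎

Applied to the counterexample of [O], this gives a negative answer to the question in [CHQW, Introduction] of whether singular equivalences preserve ARC. No other statement in this paper depends on [O].
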